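\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsrefs,amssymb}

\title{Kan subdivision of products, by sums and maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\:}{\colon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sd}{Sd}

\begin{document}
\begin{abstract}
Fjellbo and Rognes proved that the map $\Sd(X \times Y) \to \Sd X \times
\Sd Y$ has contractible point inverses after geometric realization, for
all finite simplicial sets $X$ and $Y$.  We give a short proof, which
exhibits each point inverse as a homotopy retract of a convex set.
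\end{abstract}
\maketitle

\section{Introduction}

\noindent
The subdivision functor $\Sd$ of Kan \cite{Kan}*{\S7} extends barycentric
subdivision from ordered simplicial complexes to all simplicial sets.
It commutes with colimits, but not with products.  We are concerned with
the comparison map
$$
\kappa = (\Sd \pr_1, \Sd \pr_2) \: \Sd(X \times Y) \longrightarrow
	\Sd X \times \Sd Y \,.
$$

\begin{definition}[\cite{WJR}*{2.1.1}]
We call a map $f$ between finite simplicial sets \emph{simple} when every
point inverse of $|f|$ is contractible, and in particular non-empty.
\end{definition}

\begin{theorem}[Fjellbo--Rognes \cite{FR}*{Theorem~1.2}] \label{thm_main}
The map $\kappa$ is simple for every pair of finite simplicial sets $X$
and $Y$.
\end{theorem}

The purpose of this note is to give an elementary proof of this theorem.
Every point inverse of $|\kappa|$ already occurs, up to homeomorphism,
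for a pair of standard simplices, so the content lies in the following
case.

\begin{proposition} \label{prop_main}
For $X = \Delta[m]$ and $Y = \Delta[n]$, with $m, n \ge 0$, the map
$\kappa$ is simple.
\end{proposition}

The idea is as follows.  A point of $|\Sd(\Delta[m] \times \Delta[n])|$
can be written as a non-negative matrix, with largest entry $1$, whose
support is totally ordered.  In these coordinates, $|\kappa|$ records the
\emph{maximum} of each row and each column.  Recording the \emph{sums}
instead identifies the space of all non-negative matrices with totally
ordered support with a convex cone.  After the entries are raised to a
high power, sums and maxima are so close that one can pass from the
former to the latter by rounding.

\begin{example}
Take $m = n = 1$.  The matrices for which all row and column maxima are
equal to $1$ are
$$
\begin{pmatrix} 1 & t \\ 0 & 1 \end{pmatrix}
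\qquad\text{and}\qquad
\begin{pmatrix} 1 & 0 \\ t & 1 \end{pmatrix}
\qquad\text{for $0 \le t \le 1$.}
$$
They form an arc, which $|\kappa|$ collapses to the center of the square,
as pictured in the introduction to \cite{FR}.  The row sums $(1+t, 1)$
and $(1, 1+t)$ tell the points of this arc apart.
\end{example}

\begin{remark}
The only earlier proof known to us is that of \cite{FR}.  It also begins
by reducing to standard simplices, using a gluing lemma for simple maps.
It then describes $\kappa$ over each open simplex by an iterated reduced
mapping cylinder, compares this with an ordinary one by means of the
criterion \cite{WJR}*{2.4.16}, and contracts a family of partially
ordered sets of paths by a double induction.  We keep the idea of the
reduction and the word ``path'', but need none of these tools, and no
other result about simple maps.

The ingredients that replace them are classical.  The coordinates in
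Lemma~\ref{lem_maxima} are, up to a reflection, those of the cubical
subdivision of a simplicial complex \cite{BP}*{Ch.~4}.
Lemma~\ref{lem_sums} is the cone on the homeomorphism $|\Delta[m] \times
\Delta[n]| \cong |\Delta[m]| \times |\Delta[n]|$ of \cite{Mil}, and its
inverse is the north-west corner rule from transportation theory.  The
passage from sums to maxima through high powers is known as Maslov
dequantization \cite{Vi}*{\S2.1}.  The last step is modeled on the fact
that uniform limits of homeomorphisms between compact polyhedra are
cell-like; see \cite{La} for background.  Our contribution is to
recognize $|\kappa|$ as a dequantization of the product homeomorphism.
\end{remark}

Section~\ref{sec_reduction} reduces Theorem~\ref{thm_main} to
Proposition~\ref{prop_main}.  Section~\ref{sec_matrices} sets up the
matrix coordinates, and Section~\ref{sec_contracting} uses them to prove
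the proposition.

\section{Reduction to standard simplices} \label{sec_reduction}

\noindent
We write $[k] = \{0 < \dots < k\}$, and $NP$ for the nerve of a finite
partially ordered set $P$.  A \emph{path} in $P$ is a non-empty totally
ordered subset.  The following standard facts are all that we quote.
\begin{enumerate}
\item[(A)]
The functor $\Sd$ preserves colimits and injections, and on ordered
simplicial complexes it is naturally isomorphic to barycentric
subdivision \cite{WJR}*{2.2.9, 2.2.11}.  Thus $\Sd NP$ is the nerve of
the set of paths in $P$, ordered by inclusion, and an order-preserving
function $f$ acts on its vertices by $\gamma \mapsto f(\gamma)$.
\item[(B)]
Each simplex of a simplicial set $X$ is uniquely of the form $x\sigma$,
with $x$ non-degenerate and $\sigma$ an order-preserving surjection.
One builds $X$, skeleton by skeleton, by attaching a copy of $\Delta[k]$
along $\partial\Delta[k]$ for each non-degenerate $k$-simplex
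\cite{GZ}*{II.3}.
\item[(C)]
The natural map $|A \times B| \to |A| \times |B|$ is a homeomorphism for
finite simplicial sets $A$ and $B$ \cite{Mil}.  We use it to identify the
target of $|\kappa|$ with $|\Sd X| \times |\Sd Y|$.
\end{enumerate}

\begin{notation}
For a $k$-simplex $x$ of $X$, with representing map $\bar x \: \Delta[k]
\to X$, and a point $c \in |\Sd \Delta[k]|$, let $[x, c] = |\Sd \bar
x|(c)$.  For an order-preserving function $f$, let $f_* = |\Sd Nf|$.
Then $[x\sigma, c] = [x, \sigma_* c]$.

We call $c$ \emph{interior} if it lies outside $|\Sd \partial\Delta[k]|$,
that is, if its barycentric coordinate at the vertex $[k]$ is positive.
For a surjection $\sigma \: [k] \to [m]$, the map $\sigma_*$ sends the
vertex $[k]$ to the vertex $[m]$, so it preserves interior points.
\end{notation}

By (A) and (B), the space $|\Sd X|$ is built by attaching a copy of $|\Sd
\Delta[k]|$ along $|\Sd \partial\Delta[k]|$ for each non-degenerate
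$k$-simplex.  Each of its points therefore has a unique \emph{normal
form} $[x, c]$, with $x$ non-degenerate and $c$ interior.

\begin{proof}[Proof of Theorem~\ref{thm_main} from
Proposition~\ref{prop_main}]
Fix a point $([x, a], [y, b])$ in normal form, where $x$ has dimension
$m$ and $y$ has dimension $n$, and let $E$ be its preimage under
$|\kappa|$.

By (B), any $k$-simplex of $X \times Y$ is uniquely of the form
$(x'\sigma, y'\tau)$, with $x'$, $y'$ non-degenerate and $\sigma$, $\tau$
surjective.  It lies in the image of the $i$-th degeneracy map exactly
when both of its components do, that is, when $\sigma(i) = \sigma(i+1)$
and $\tau(i) = \tau(i+1)$.  So it is non-degenerate exactly when
$(\sigma, \tau)$ is injective.  For interior $c$ we have
$$
|\kappa| \, [(x'\sigma, y'\tau), c]
	= ([x', \sigma_* c], [y', \tau_* c]) \,,
$$
and the right hand side is in normal form.  Hence the points of $E$ are
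listed without repetition as $[(x\sigma, y\tau), c]$, where $k \ge 0$,
the surjections $\sigma \: [k] \to [m]$ and $\tau \: [k] \to [n]$ are
such that $(\sigma, \tau)$ is injective, and $c$ is an interior point
with $\sigma_* c = a$ and $\tau_* c = b$.

These conditions on $(\sigma, \tau, c)$ do not involve $X$, $Y$, $x$ or
$y$.  The same triples therefore list the points $[(\sigma, \tau), c]$ of
the preimage $F$ of $(a, b)$ in $|\Sd(\Delta[m] \times \Delta[n])|$, and
$|\Sd(\bar x \times \bar y)|$ restricts to a continuous bijection $F \to
E$.  This is a homeomorphism, as $F$ is compact and $E$ is Hausdorff.  By
Proposition~\ref{prop_main}, $F$ is contractible.
\end{proof}

\section{Matrices supported on paths} \label{sec_matrices}

\noindent
We now describe $|\kappa|$ in coordinates, together with the
homeomorphism to which it will be compared.

\begin{definition}
For a finite partially ordered set $P$, let $K(P) \subseteq \mathbb{R}^P$
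be the space of functions $h \: P \to [0, \infty)$ whose support $\{z
\mid h(z) > 0\}$ is empty or a path.  We regard the elements of $K =
K([m] \times [n])$ as matrices $h = (h_{ij})$.
\end{definition}

\begin{lemma} \label{lem_maxima}
There is a homeomorphism $|\Sd NP| \cong \{h \in K(P) \mid \max h = 1\}$
under which each order-preserving function $f \: P \to Q$ acts by
$$
(f_* h)(w) = \max \{h(z) \mid f(z) = w\} \,,
$$
where the maximum of the empty set is $0$.
\end{lemma}

\begin{proof}
Send each vertex $\gamma$ to its indicator function $1_\gamma$, and
extend affinely over each simplex.  A point of $|\Sd NP|$ is uniquely a
convex combination $\sum_{i=0}^r t_i \gamma_i$ of paths $\gamma_0
\subsetneq \dots \subsetneq \gamma_r$, with all $t_i > 0$.  Its image $h
= \sum_i t_i 1_{\gamma_i}$ has support $\gamma_r$ and positive values $1
= s_0 > \dots > s_r$, where
$$
s_i = t_i + \dots + t_r
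\qquad\text{and}\qquad
\gamma_i = \{z \mid h(z) \ge s_i\} \,.
$$
These formulas recover the point from $h$, and they produce a preimage
of any $h \in K(P)$ with $\max h = 1$.  So we have a continuous bijection
from a compact space to a Hausdorff space.

The map $f_*$ takes our point to $\sum_i t_i f(\gamma_i)$, which
corresponds to the function $\sum_i t_i 1_{f(\gamma_i)}$.  Its value at
$w$ is $s_i$ for the least $i$ such that $\gamma_i$ meets $f^{-1}(w)$,
or $0$ if there is no such $i$.  This is the maximum of $h$ on
$f^{-1}(w)$.
\end{proof}

Applying the lemma to the two projections from $[m] \times [n]$ gives the
following description.

\begin{corollary} \label{cor_fibers}
For $X = \Delta[m]$ and $Y = \Delta[n]$, each point inverse of $|\kappa|$
is homeomorphic to a space
$$
F(a, b) = \{h \in K \mid \text{$\max_j h_{ij} = a_i$ for all $i$, and
	$\max_i h_{ij} = b_j$ for all $j$}\} \,,
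$$
where $a \in [0,1]^{m+1}$ and $b \in [0,1]^{n+1}$ satisfy $\max a = \max
b = 1$.
\end{corollary}

\begin{lemma} \label{lem_sums}
The map $S$ that takes a matrix to its row sums and column sums is a
homeomorphism from $K$ to the convex cone
$$
C = \Bigl\{ (u, v) \in [0, \infty)^{m+1} \times [0, \infty)^{n+1}
	\Bigm| \sum_i u_i = \sum_j v_j \Bigr\} \,.
$$
\end{lemma}

\begin{proof}
Given $(u, v) \in C$ with common total $s$, cut $[0, s)$ into consecutive
half-open intervals $I_0, \dots, I_m$ of lengths $u_0, \dots, u_m$, and
also into consecutive half-open intervals $J_0, \dots, J_n$ of lengths
$v_0, \dots, v_n$.  Let $R(u, v)_{ij}$ be the length of $I_i \cap J_j$.
This matrix depends continuously on $(u, v)$, and has row sums $u$ and
column sums $v$.  Its support is totally ordered, because neither $i$ nor
$j$ decreases as one moves through $[0, s)$ from left to right.  So $R \:
C \to K$ is continuous and $SR = 1$.

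Conversely, let $h \in K$ and $(u, v) = S(h)$.  Starting at $0$, lay
intervals of lengths $h_{ij}$ end to end, in the order of the support of
$h$.  Neither index decreases along the support, so the intervals from
row $i$ fill $I_i$, and those from column $j$ fill $J_j$.  Hence $I_i
\cap J_j$ has length $h_{ij}$, and $RS = 1$.
\end{proof}

\section{Contracting sets of matrices} \label{sec_contracting}

\noindent
Let $d = \max(m, n) + 1$.  Each row or column $(t_j)$ of a matrix in $K$
has at most $d$ entries, so for $p \ge 1$ it satisfies
\begin{equation} \label{eq_compare}
(\max_j t_j)^p \le \sum_j t_j^p \le d \, (\max_j t_j)^p \,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_main}]
Let $F = F(a, b)$ be as in Corollary~\ref{cor_fibers}, and let $\Gamma =
\{0, a_0, \dots, a_m, b_0, \dots, b_n\}$.  Choose $p \ge 1$ so large
that, with $\lambda = d^{1/p}$, the intervals $[c/\lambda, \lambda c]$
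for distinct $c \in \Gamma$ are disjoint.  Let $V$ be the space of all $h
\in K$ such that
$$
a_i^p \le \sum_j h_{ij}^p \le d \, a_i^p
\qquad\text{and}\qquad
b_j^p \le \sum_i h_{ij}^p \le d \, b_j^p
$$
for all $i$ and $j$, respectively.  By \eqref{eq_compare} we have $F
\subseteq V$.

\medskip

\emph{The space $V$ is contractible.}
Raising all entries to the power $p$ is a homeomorphism of $K$.  Followed
by the homeomorphism $S$ of Lemma~\ref{lem_sums}, it identifies $V$ with
the convex set
$$
\{(u, v) \in C \mid \text{$a_i^p \le u_i \le d \, a_i^p$ and
	$b_j^p \le v_j \le d \, b_j^p$ for all $i$, $j$}\} \,.
$$
This set is non-empty.  Indeed, the sums $\alpha = \sum_i a_i^p$ and
$\beta = \sum_j b_j^p$ lie in $[1, d]$, so it contains the point with
$u_i = d \, a_i^p / \alpha$ and $v_j = d \, b_j^p / \beta$.

\medskip

\emph{Rounding maps $V$ to $F$.}
Observe that if $g \: [0, \infty) \to [0, \infty)$ is non-decreasing with
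$g(0) = 0$, then applying $g$ to every entry takes $K$ to itself, since
supports can only shrink, and commutes with taking row and column maxima.

Choose a continuous non-decreasing function $\rho \: [0, \infty) \to [0,
\infty)$ with constant value $c$ on $[c/\lambda, \lambda c]$ for each $c
\in \Gamma$, by interpolating linearly between these intervals.  Let $h
\in V$.  By \eqref{eq_compare}, the maximum of row $i$ of $h$ lies in
$[a_i/\lambda, \lambda a_i]$, so the maximum of row $i$ of $\rho \circ h$
is $a_i$.  The same holds for the columns and the $b_j$.  Thus $h \mapsto
\rho \circ h$ is a continuous map $V \to F$.  In particular, $F$ is
non-empty.

\medskip

\emph{On $F$, rounding is homotopic to the identity.}
For $0 \le t \le 1$ the function $\rho_t(s) = (1-t)s + t\rho(s)$ is
non-decreasing and fixes each element of $\Gamma$.  By the observation
above, $\rho_t \circ h \in F$ whenever $h \in F$.  So $(h, t) \mapsto
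\rho_t \circ h$ is a homotopy from the identity of $F$ to the composite
$F \subseteq V \to F$.  This composite factors through a contractible
space, and hence $F$ is contractible.
\end{proof}

\end{document}
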